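# Optimal conductivity bound and non-universal heat conduction in harmonic chains with correlated isotopic disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine what the power spectrum $W$ of the masses implies for the thermal conductivity $\kappa$ of a harmonic chain of $N$ particles between Langevin or oscillator baths. For $W(\mu)\sim\mu^\beta$, the accepted prediction is $\kappa\sim N^{1-d/(2+\beta)}$, where $d=1$ for free and $d=3$ for fixed boundary conditions. We prove that for $-1<\beta<3$ this is a lower bound for every bounded stationary mass sequence, with no mixing or weak-disorder assumption. For $\beta\ge3$ the guaranteed exponent stays at $1-d/5$. These exponents are optimal, and no exponent between them and 1 is excluded. Given such a spectrum with small variance, every $\alpha$ with $1-d/(2+\min(\beta,3))\le\alpha<1$ is the almost sure conductivity exponent of an ergodic chain having exactly that spectrum. In particular, uncorrelated masses can have the Fourier exponent $\alpha=0$, or no exponent at all.

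## I. Introduction

The disordered harmonic chain is one of the few mechanical models in which the size dependence of the thermal conductivity can be established. For independent masses, the disorder-averaged conductivity is of order $N^{1/2}$ with free ends and $N^{-1/2}$ with fixed ends. These laws were proved by Verheggen [1] and by Ajanki and Huveneers [2], respectively.

Correlations change the exponent. Extending Ref. [3], Herrera-González and Méndez-Bermúdez [4] argued that a power spectrum $W(\mu)\sim\mu^\beta$, $\beta>-1$, gives

$$\kappa\sim N^{\alpha},\qquad \alpha=1-\frac{d}{2+\beta},\qquad d=\begin{cases}1&\text{free ends},\\ 3&\text{fixed ends}.\end{cases}\tag{1.1}$$

Their derivation is heuristic. It computes the localization length to second order and cuts off the transmission at the frequency where this length equals $N$. Ref. [5] recently extended the argument to general stationary correlations of masses and springs.

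Terms beyond second order are known to matter when the spectrum vanishes, and to involve higher correlations [6,7]. Sedrakyan [8] gave two layered media with equal spectra whose resistance growth rates have different prefactors. On the rigorous side, Duerinckx and Gloria [9] used homogenization to bound the spreading of low-frequency eigenstates from below. These results leave open which conductivity laws are compatible with a given $W$.

We answer this question in two parts. Theorem 1 bounds the heat flux from below using $W$ alone. Theorem 2 constructs ergodic chains with a prescribed $W$ and a prescribed conductivity law. For a power-law spectrum of small variance, the attainable exponents below the ballistic value turn out to be exactly

$$1-\frac{d}{2+\min(\beta,3)}\le\alpha<1.\tag{1.2}$$

Thus Eq. (1.1) gives the smallest attainable exponent when $\beta\le3$. When $\beta>3$ it is neither an upper nor a lower bound.

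Several tools are borrowed. Controlling the logarithm of the transmission by a trace formula follows Deift and Killip [10]; Refs. [11,12] treat strings. Estimating random products through a unitary representation goes back to Furstenberg [13], and we use it as Goldsheid does [14]. The cancellation in Thue–Morse products is the classical one of Prouhet and Mal'cev, also used in random multipolar driving [15]. The arrangement of blocks is that of a Toeplitz sequence [16].

## II. The model

The isolated chain has the Hamiltonian

$$H=\sum_{n=1}^N\frac{p_n^2}{2m_n}+\frac12\sum_{n=1}^{N-1}(x_{n+1}-x_n)^2 .$$

The masses form a strictly stationary sequence with $0<m_-\le m_n\le m_+<\infty$ and $\mathbb E m_n=1$. We write $b_n=m_n-1$ and

$$\mathbb E\,b_0b_n=\frac1{2\pi}\int_{-\pi}^{\pi}e^{inq}S(q)\,dq .$$

A bar denotes the mean over $[-\pi,\pi]$, so $\bar S>0$ is the variance. In the notation of Ref. [4], $S(q)=\bar S\,W(q/2)$.

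At frequency $\omega$, each bath acts on its end particle as a complex spring:

$$\zeta(\omega)=\begin{cases}k_0-i\gamma\omega&\text{Langevin baths},\\ k_0+m\omega^2/2-i\omega\sqrt{m(1-m\omega^2/4)}&\text{oscillator baths}.\end{cases}$$

The friction $\gamma>0$ and the bath mass $m>0$ are arbitrary. Free ends have $k_0=0$ and fixed ends have $k_0>0$. Put $\Gamma=-\operatorname{Im}\zeta$, which vanishes above the band of an oscillator bath.

Let $\Phi$ be the force matrix of $H$, $\mathsf M$ the mass matrix and $\mathsf P$ the projection on the two end sites. Set $G=(\Phi-\omega^2\mathsf M+\zeta\mathsf P)^{-1}$. The flux per unit temperature difference and the conductivity are [4,17]

$$J_N=\frac1{2\pi}\int_0^\infty\mathcal T_N\,d\omega,\qquad \mathcal T_N=4\Gamma^2|G_{1N}|^2,\qquad \kappa_N=NJ_N .$$

Positive constants $c,C$ may depend on the ensemble and the baths, but not on $N$ or the frequency.

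## III. Heat flux in the harmonic chain

For a solution of $u_{n+1}+u_{n-1}=(2-\omega^2m_n)u_n$, put $v_n=(u_{n+1}-u_n)/\omega$. The map $(u_n,v_{n-1})\mapsto(u_{n+1},v_n)$ is

$$T(m_n)=(I+\omega\mathsf E^{T})(I-\omega m_n\mathsf E)=T(1)(I-\omega b_n\mathsf E),\qquad \mathsf E=\begin{pmatrix}0&0\\1&0\end{pmatrix}.\tag{3.1}$$

Let $Q_n=T(m_n)\cdots T(m_1)$, and let $\mathsf R(\theta)=\exp\theta(\mathsf E^T-\mathsf E)$ denote a rotation. Then $T(1)=\mathsf R(\omega)+O(\omega^2)$.

Write $\zeta/\omega=w=w_1-iw_2$ and $\tilde Q=(I-\omega\mathsf E^T)Q_N$. The left boundary condition is $v_0=wu_1$, so $1/G_{1N}=\omega\,(w,1)\tilde Q(1,w)^T$. Wherever $w_2>0$, this gives

$$\mathcal T_N=\frac4{2+\operatorname{tr}X^TX},\qquad X=\frac1{w_2}\begin{pmatrix}w_2&0\\w_1&1\end{pmatrix}\tilde Q\begin{pmatrix}1&0\\w_1&w_2\end{pmatrix}\in SL_2(\mathbb R).\tag{3.2}$$

In particular $\mathcal T_N\le\min(1,2/\|X\|)$.

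Let $\theta_N(\omega)$ be the continuous angle through which $Q_N$ turns $(0,1)^T$, with $\theta_N(0)=0$. The two factors of $T(m_n)$ increase $v\,\partial_\omega u-u\,\partial_\omega v$ by $m_nu_n^2$ and $v_n^2$. Each factor turns a vector by $O(\omega)$. Hence, for small $\omega\ge0$,

$$\theta_N'\ge c\,\|Q_N\|^{-2}\sum_{n=1}^N\|Q_n\|^{-2},\qquad \theta_N\le CN\omega .\tag{3.3}$$

The next two lemmas replace the cutoff approximation.

**Lemma 1.** *Let $\Delta\subset[\epsilon/2,\epsilon]$ be an interval of length at least $1/N$. Suppose that $\|Q_N\|\le A$ and $\|\partial_\omega Q_N\|\le AN$ on $\Delta$, and that $\theta_N$ increases by at least $2\pi$ there. If $\epsilon\le\epsilon_0(A)$, then $\int_\Delta\mathcal T_N\,d\omega\ge c(A)\,\epsilon^{d-1}/N$.*

*Proof.* For free ends, $\|X\|\le CA$ on all of $\Delta$.

For fixed ends, $e=1/w_1\asymp\epsilon$, $|e'|\le C$ and $w_2\asymp1$. Set $f=(1,e)\tilde Q(e,1)^T$. Then

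$$X=\begin{pmatrix}\tilde Q_{11}+w_1\tilde Q_{12}&w_2\tilde Q_{12}\\ w_1^2f/w_2&\tilde Q_{22}+w_1\tilde Q_{12}\end{pmatrix},$$

and $f$, $\tilde Q_{12}$ and $(Q_N)_{12}$ differ by $O(A\epsilon)$. During a full turn, $(Q_N)_{12}$ takes a value at least $1/A$ and a value at most $-1/A$. So $f$ has a zero in $\Delta$. Within distance $\epsilon^2/N$ of this zero, $|f|\le CA\epsilon^2$ and $|\tilde Q_{12}|\le CA\epsilon$. Therefore $\|X\|\le CA$ on an interval of length $\epsilon^2/N$. ∎

**Lemma 2.** *For $2/N\le\epsilon\le\epsilon_0$, we have $\int_0^\epsilon\mathcal T_N\,d\omega\le C\epsilon^d$. If all $m_n\ge1/2$, then $\int_4^\infty\mathcal T_N\,d\omega\le C4^{-N}$.*

*Proof.* The first claim is trivial for $d=1$. For $d=3$, the identity $\operatorname{Im}G=\Gamma G\mathsf PG^*$ gives $\mathcal T_N\le C\omega\operatorname{Im}G_{11}$.

As a function of $\omega^2$, $-\zeta$ maps the upper half-plane to itself, and hence so does $G_{11}$. Moreover $G_{11}$ is analytic and positive on the negative axis and vanishes at $-\infty$. Thus $G_{11}=\int\sigma(dt)/(t^2-\omega^2)$ for a positive measure $\sigma(dt)\ge\frac2\pi t\operatorname{Im}G_{11}(t)\,dt$ on $[0,\infty)$. Also

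$$\frac1{G_{11}(iy)}=\min_{u_1=1}\Big[\sum(u_{n+1}-u_n)^2+y^2\sum m_nu_n^2+\zeta(iy)(1+u_N^2)\Big].$$

Here $k_0\le\zeta(iy)\le k_0+Cy$. A trial function falling linearly to zero over about $1/y$ sites shows that the minimum lies in $[k_0,k_0+Cy]$. Consequently

$$\frac{3\,\sigma([0,\epsilon])}{10\epsilon^2}\le G_{11}(i\epsilon)-G_{11}(2i\epsilon)\le C\epsilon ,$$

which proves the first claim.

For $\omega\ge4$, the solution with $u_0=u_1=1$ satisfies $|u_{n+1}|\ge(\omega^2/2-3)|u_n|$. Hence $\|Q_N\|\ge(\omega^2/4)^N$, and (3.2) gives $\mathcal T_N\le C\omega w_2^{-1}(4/\omega^2)^N$. The second claim follows, since $1/w_2$ is integrable at the edge of the bath band. ∎

## IV. Localization properties of the correlated chain

### A. A bound valid for all correlations

The spectrum enters through the increasing function

$$V(y)=\frac1{2\pi}\int_{-\pi}^{\pi}\frac{y^4}{(y^2+q^2)^2}\,S(q)\,dq .$$

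It satisfies $V(0+)=0$, $V(2y)\le16V(y)$, and $V(y)\ge cy^4$ for $y\le1$.

**Proposition 3.** *For all $n\ge1$ and $0<\epsilon\le1/2$,*

$$\frac1\epsilon\int_0^\epsilon\mathbb E\log\|Q_n(\omega)\|\,d\omega\le C\,[1+n\epsilon V(\epsilon)].\tag{4.1}$$

*Proof. Step 1: a trace formula.* Let $(u,v)^T=Q_n(1,-i)^T$ and $a(\omega)=(u+iv)/2$. The quantity $\operatorname{Im}(uv^*)$ starts at 1, and the two factors of $T(m)$ change it by $m|u|^2\operatorname{Im}\omega$ and $|v|^2\operatorname{Im}\omega$. So the polynomial $a$ obeys $|a|^2\ge\operatorname{Im}(uv^*)\ge1$ for $\operatorname{Im}\omega\ge0$.

On the real axis $|a|$ is even and $4|a|^2=2+\operatorname{tr}Q_n^TQ_n$, so $|a|\le\|Q_n\|\le2|a|$. Poisson's formula gives

$$\frac{\log|a(iy)|}{y}=\frac2\pi\int_0^\infty\frac{\log|a(t)|}{t^2+y^2}\,dt .\tag{4.2}$$

At $\omega=iy$, in the variables $(u,iv)$, the matrix $T(m)$ becomes $(I+y\mathsf E^T)(I+ym\mathsf E)$. It has positive entries, and $a(iy)$ is half the sum of the entries of the product. Thus $\log a(iy)\le Cny$. Letting $y\to0$ in (4.2),

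$$\int_0^\infty t^{-2}\log|a(t)|\,dt\le Cn .\tag{4.3}$$

For $0<y\le1$, the ratio $r_n=iv_n/u_n$ obeys $r_n=ym_n+r_{n-1}/(1+yr_{n-1})$. These maps preserve and contract the interval between their positive fixed points for $m_-$ and $m_+$. So there is a stationary solution with $c\le r_n\le C$. Comparing it with the solution defining $a$, by positivity,

$$\mathbb E\log a(iy)=n\Lambda(y)+O(1),\qquad \Lambda(y)=\mathbb E\log(1+yr_0).\tag{4.4}$$

*Step 2: expansion of $\Lambda$.* Define $z\in(0,1)$ by $z+1/z=2+y^2$. Then $z=1-y+O(y^2)$ and $-\log z=y-y^3/24+O(y^5)$. Put $z(1+yr_n)=1+y\rho_n$. The sequence $\rho$ is bounded uniformly in $y$, and

$$\rho_n=zyb_n+c_{n-1}\rho_{n-1},\qquad c_n=\frac{z^2}{1+y\rho_n}\in(0,z].$$

Let $(\mathsf Kf)_n=zy\sum_{l\ge0}z^{2l}f_{n-l}$. On stationary sequences, with $\|f\|_s=(\mathbb E|f_0|^s)^{1/s}$, this operator has norm $(4+y^2)^{-1/2}$. The recursion reads

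$$\rho=\mathsf K(b-g),\qquad g_n=\frac{z\rho_{n-1}^2}{1+y\rho_{n-1}}\in[0,\rho_{n-1}^2].$$

Taking means gives $\mathbb E\rho=-\frac12(1-y)\mathbb E\rho^2+O(y\mathbb E|\rho|^3+y^2\mathbb E\rho^2)$. Insert this in $\Lambda=-\log z+\mathbb E\log(1+y\rho)$ and apply Young's inequality:

$$\Lambda(y)/y=1-y^2/24-\tfrac12\mathbb E\rho^2+O(y^4+\mathbb E\rho^4).\tag{4.5}$$

*Step 3: the nonlinear terms are controlled by $S$.* Let $\phi=\mathsf Kb$ and $\psi=\mathsf K^*\phi$. With $p=2\sin(q/2)$, the multiplier of $\mathsf K^*\mathsf K$ is $y^2/(4y^2+y^4+p^2)$. Therefore

$$\mathbb E\psi^2\le CV(y),\qquad \mathbb E\phi^2=\frac1{2\pi}\int\frac{y^2S(q)\,dq}{4y^2+p^2}+O(V(y)).$$

Since the masses are bounded, $|\phi_n|\le C$ and $|\phi_n-\phi_{n-1}|\le Cy$. We also have $\psi_n-z^2\psi_{n+1}=zy\phi_n$. By stationarity,

$$zy\,\mathbb E\phi^4=\mathbb E\big[\psi_n(\phi_n^3-z^2\phi_{n-1}^3)\big]\le Cy\,\|\psi\|_2\|\phi\|_4^2 .$$

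This inequality, of Gagliardo–Nirenberg type, gives $\mathbb E\phi^4\le CV(y)$. Next,

$$\rho_n-\phi_n=c_{n-1}(\rho_{n-1}-\phi_{n-1})+(c_{n-1}-z^2)\phi_{n-1}.$$

Because $|c_n-z^2|\le Cy\le C(1-z)$, it follows that $\|\rho\|_4\le C\|\phi\|_4$. So $\mathbb Eg^2\le\mathbb E\rho^4\le CV(y)$, and

$$\mathbb E\rho^2=\mathbb E\phi^2-2\,\mathbb E\psi g+\mathbb E(\mathsf Kg)^2=\mathbb E\phi^2+O(V(y)).$$

Equation (4.5) becomes

$$\frac{\Lambda(y)}y=1-\frac{y^2}{24}-\frac1{4\pi}\int\frac{y^2S(q)\,dq}{4y^2+p^2}+O(V(y)).\tag{4.6}$$

*Step 4: a second difference.* Take the second difference over $y^2=\epsilon^2,2\epsilon^2,3\epsilon^2$. It annihilates $1-y^2/24$ and turns $y^2/(4y^2+p^2)$ into $O(\epsilon^4/(\epsilon^2+p^2)^2)$. It turns the kernel in (4.2) into

$$\frac{2\epsilon^4}{(t^2+\epsilon^2)(t^2+2\epsilon^2)(t^2+3\epsilon^2)},$$

which is positive, and at least $1/(12\epsilon^2)$ on $[0,\epsilon]$. Since $\log|a|\ge0$, Eqs. (4.2), (4.4) and (4.6) give $\epsilon^{-2}\int_0^\epsilon\mathbb E\log|a|\le CnV(\epsilon)+C/\epsilon$. ∎

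In particular, the average of the Lyapunov exponent over $[0,\epsilon]$ is at most $C\epsilon V(\epsilon)$.

### B. Finite blocks that stop one octave

A *word* is a finite string of masses. Starting from two words $U_0,V_0$ of equal length, form the concatenations $U_{l+1}=U_lV_l$ and $V_{l+1}=V_lU_l$. A *packet of order $k$* equals $U_k$ or $V_k$ according to a fair random sign. Its $2^k$ sub-blocks follow the Thue–Morse signs $t_r$, defined by $\sum_{r<2^k}t_rx^r=\prod_{l<k}(1-x^{2^l})$. A packet is *simple* if $U_0=1+g$ and $V_0=1-g$ for a string $g$. Its mass fluctuation is then $\pm f$, where $f=(t_0g,t_1g,\dots)$.

If the packet has length $\ell\le1/\omega$, its two transfer matrices satisfy

$$\|Z_+-Z_-\|\le(C\omega\ell)^{k+1},\tag{4.7}$$

with $C$ independent of $k$. Indeed, the matrices of the words obey $U_{l+1}-V_{l+1}=[V_l-I,\,U_l-V_l]$, and each lies within $C\omega\ell$ of $I$.

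For $g\in SL_2(\mathbb R)$, let $\mathsf U(g)\varphi(x)=|g^{-1}x|^{-1}\varphi(g^{-1}x/|g^{-1}x|)$. This is a unitary representation on $L^2$ of the projective line with its uniform probability measure, and $\langle\mathsf U(g)1,1\rangle\ge\|g\|^{-1}$. Define the *opacity* of a random word with matrix $Z$ as $1-\|\mathbb E\,\mathsf U(Z)\|$. If a chain consists of independent words, then (3.2) gives

$$\mathbb E\,\mathcal T_N\le2\prod_{\rm words}(1-\text{opacity}).\tag{4.8}$$

**Lemma 4.** *Let $Z_n$ be random matrices taking each of the values $Z_n^0$, $Z_n^0g_n$, $Z_n^0h_n$ with probability at least $1/8$. Suppose that $g_n^{M_n}\to g$ and $h_n^{M_n}\to h$ for some positive integers $M_n$, and that $g^2$ and $h^2$ have no common complex eigenvector. Then $\liminf M_n^2(1-\|\mathbb E\,\mathsf U(Z_n)\|)>0$.*

*Proof.* For a unit vector $\varphi$ and an independent copy $Z'$ of $Z$,

$$1-\|\mathbb E\,\mathsf U(Z)\varphi\|^2=\tfrac12\mathbb E\|\mathsf U(Z)\varphi-\mathsf U(Z')\varphi\|^2.$$

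If the claim fails, then along a subsequence there are unit vectors $\varphi_n$ that $\mathsf U(g_n)$ and $\mathsf U(h_n)$ move by $o(1/M_n)$. The $M_n$-th powers move them by $o(1)$. A weak limit of $|\varphi_n|^2dx$ is therefore a probability measure invariant under $g$ and $h$. By Furstenberg's lemma [13], either this measure has a compact stabilizer or it is supported on at most two points. In both cases $g^2$ and $h^2$ share a complex eigenvector. ∎

Fix $k\ge3$ and put $K=2^k$.

**Lemma 5.** *There are two families, called linear and quadratic, of random words $B_*$ and $B_j$ $(j\ge j_0)$. Each word consists of independent packets of order at least $k$, and has centered fluctuations $|b_n|\le1/4$. Properties (a) and (b) persist when the fluctuations are multiplied by any $\lambda\in[1,2]$.*

*(a) $B_j$ has opacity at least $j^{-3}$ for $2^{-j-1}\le\omega\le2^{-j}$. It consists of independent copies of one packet, of length $2^{j-1}$ and order $k_j\to\infty$.*

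*(b) $B_*$ has opacity at least $c>0$ for $2^{-j_0}\le\omega\le4$.*

*(c) Let $F_j(q)=\mathbb E|\sum_{n\in B_j}b_ne^{iqn}|^2$. In the linear family, $B_j$ has length $2^j$ and $F_j\le C\min(4^j(2^jq)^{2k},q^{-2})$. In the quadratic family, $B_j$ has length $2^{5j}$ and $F_j\le C2^{5j}q^{2k}$. In both, $F_*\le Cq^{2k}$.*

*Proof.* First fix an order $k'\ge k$ and use sub-blocks of length $L=2^{j-1-k'}$. Consider any sequence with $j\to\infty$ and $\omega$ in the $j$-th octave. Pass to a subsequence on which $\omega L\to\eta$, so that $2^{k'}\eta\in[\frac14,\frac12]$. Put

$$Y=\sum_{r<2^{k'}}t_r\int_{r\eta}^{(r+1)\eta}\mathsf R(-x)\,\mathsf E\,\mathsf R(x)\,dx .$$

The antisymmetric part of $\mathsf E$ drops out because $\sum t_r=0$. The symmetric part rotates through the angle $2x$, and

$$\prod_{l<k'}(1-e^{i2^{l+1}\eta})\int_0^\eta e^{2ix}dx\ne0.$$

So $Y$ is symmetric, traceless and nonzero.

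*Linear family.* Take the simple packet whose string $g$ is the constant $s=\lambda/j$. Expanding (3.1) in $s$ gives $Z_+^{-1}Z_-=I+2s(Y+o(1))$.

*Quadratic family.* A *cell* is the word $(1\pm st_r)_{r<K}$ with $s=\lambda/4$ and its own independent sign. Let each occurrence of $U_0$ consist of $L/K$ cells, and let $V_0$ consist of unit masses. Condition on the signs of the cells.

By (4.7), the part of a cell's matrix that is odd in $s$ is $O(\omega^4)$. Since $\mathsf E^2=0$, a term of degree $n$ in $s$ is $O(\omega^{2n-1})$. The cell matrix is therefore

$$T(1)^K-c_0s^2\omega^3\mathsf E+O(\omega^4),\qquad c_0=-\sum_{r<r'}(r'-r)t_rt_{r'}=\sum_{n<K}\Big(\sum_{r\le n}t_r\Big)^2>0 .$$

Summing over the $O(1/\omega)$ cells gives $Z_+^{-1}Z_-=I+(c_0s^2\omega^2/K)(Y+o(1))$, whatever the cell signs.

In both families $Z_+\to\mathsf R_0=\mathsf R(2^{k'}\eta)$. Take two consecutive packets and flip the sign of the first or of the second. Lemma 4 applies with $g=e^Y$ and $h=\mathsf R_0^{-1}e^Y\mathsf R_0$, since the angle of $\mathsf R_0$ is not a multiple of $\pi/2$. The sequence was arbitrary. So for large $j$ the pair has opacity at least $c(k')j^{-2}$ in the linear family and $c(k')2^{-4j}$ in the quadratic one. Averaging over cell signs preserves this bound.

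Let $B_j$ be one pair in the linear family and $2^{4j}$ pairs in the quadratic family. For each $k'$, its opacity is at least $j^{-3}$ once $j$ is large. We may thus let $k'=k_j$ tend to infinity slowly, with $2^{k_j}\le j$. This proves (a). The bounds on $F_j$ follow from the product formula for $t_r$ and the independence of the signs.

For (b), fix $\omega$ and $\lambda$. Let $Z(s)$ be the matrix of the word $(1+\lambda st_r)_{r<K}$. For the initial data $(u_1,u_0)=(1,0)$, the polynomial $u_K(s)$ has odd degree $K-1$. Hence for some small $s_0$, the matrix $g=Z(s_0)^{-1}Z(-s_0)$ is close to $I$ and different from it. The set $\mathcal F$ of complex eigendirections of $g^2$ then has at most two elements.

For any nonzero complex initial data, $\deg u_{K+1}=\deg u_K+1$. So the image of a fixed direction under $Z(s)$ is a nonconstant rational function of $s$. We can therefore choose a small $s$ for which $Z_1=Z(s)Z(s_0)$ satisfies $Z_1\mathcal F\cap\mathcal F=\emptyset$.

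Three packets with amplitudes $s_0,s,s_0$ now satisfy Lemma 4 with $M_n=1$ and $h=Z_1^{-1}gZ_1$. The eigenvector condition is open in $(\omega,\lambda)$. Finitely many such triples cover $[2^{-j_0},4]\times[1,2]$, and we let $B_*$ be their concatenation. Lemma 4 and compactness give a uniform opacity. The product formula gives the bound on $F_*$. ∎

We call these words *barriers*. Further packets will supply the rest of the prescribed spectrum.

**Lemma 6.** *Let $R$ be even, integrable and continuous for $0<|q|\le\pi$, with $R\ge cq^{2k}$. There are simple packets $\pm f_l$ of order $k$ and length $\ell_l$, with $|f_l|\le1$, and numbers $c_l>0$, such that*

$$R=\sum_lc_l\,|\hat f_l|^2/\ell_l\quad\text{a.e.},\qquad \sum_lc_l\le20\bar R .$$

*Here $\hat f(q)=\sum_nf_ne^{iqn}$.*

*Proof.* Choose an even continuous $R_1$ that vanishes near 0, with $0\le R_1\le R$ and $\bar R_1\ge\bar R/2$. Choose $\chi\in C_c^\infty(0,1)$ with $0\le\chi\le1$ and $\int\chi^2=1/2$. Put

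$$\Xi_L(q)=\frac1L\Big|\sum_n\chi(n/L)e^{iqn}\Big|^2,\qquad \Pi(q)=\frac1{K^2}\Big|\sum_{r<K}t_re^{iqr}\Big|^2\le\min(1,Cq^{2k}).$$

Form simple packets from the strings $\chi(n/L)\cos pn$ and $\chi(n/L)\sin pn$, $0\le n<L$. Add their functions $|\hat f|^2/\ell$ and integrate against $R_1(p)\,dp/(4\pi K)$. The result is

$$H_L(q)=\tfrac12\Pi(Lq)\int\Xi_L(q-p)R_1(p)\frac{dp}{2\pi}.$$

As $L\to\infty$, the integral tends uniformly to $R_1/2$. Near $q=0$ it is smaller than any power of $1/L$. Hence $H_L\le R/3$ for large $L$. Since $\bar\Pi=1/K$, we also have $\bar H_L\to\bar R_1/(4K)$.

Fix a large $L$ and replace the integral by a Riemann sum, which changes $H_L$ by $o(1)q^{2k}$. We obtain a finite combination of packets that is at most $R/2$, has mean at least $\bar R/(10K)$, and has coefficient sum at most $2\bar R/K$. The remainder satisfies the hypotheses again. On iterating, the means of the remainders decay geometrically. In each round the coefficient sum is at most 20 times the mean removed. ∎

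## V. Thermal conductivity for a prescribed power spectrum

### A. The standard exponents as a lower bound

Define $\omega_N$ by $N\omega_NV(\omega_N)=1$. Then $\omega_N\to0$ and $N\omega_N\to\infty$.

**Theorem 1.** *For every stationary mass sequence of Sec. II and every $\eta>0$, there is $c>0$ such that, for all large $N$,*

$$\mathbb P\big(\kappa_N\ge cN\omega_N^d\big)\ge1-\eta .$$

*In particular $\mathbb E\kappa_N\ge c'N\omega_N^d$. If $S(q)\le C|q|^\beta$ near $q=0$, with $\beta>-1$, then*

$$\omega_N\ge c\begin{cases}N^{-1/(2+\beta)},&\beta<3,\\ (N\log N)^{-1/5},&\beta=3,\\ N^{-1/5},&\beta>3.\end{cases}$$

*Proof.* Put $\epsilon=\omega_N$ and $\Psi=\log\|Q_N\|+N^{-1}\sum_{n\le N}\log\|Q_n\|\ge0$. By Proposition 3 and Markov's inequality, with probability at least $1-\eta$,

$$\int_0^{4\epsilon}\Psi\,d\omega\le A_0\epsilon,\qquad A_0=C/\eta .$$

Fix such a realization. Place at least $\epsilon/(3h)$ consecutive windows of length $h=D/N$ in $[\epsilon/2,\epsilon]$. In at least three quarters of them, the mean of $\Psi$ is at most $12A_0$. By (3.3) and Jensen's inequality, $\theta_N$ increases by at least $cDe^{-24A_0}$ on each such window. Choose $D\ge1$ so that this exceeds $2\pi$.

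It remains to bound $Q_N$ on whole windows. The function $\log\|Q_N(\omega)\|$ is nonnegative, subharmonic and invariant under complex conjugation. The maximum principle for $Q_N/a$ gives $\|Q_N\|\le2|a|$ in the upper half-plane. Split the Poisson integral of $\log|a|$ at $|t|=4\epsilon$ and use (4.3) on the outer part. This gives

$$\int_0^{2\epsilon}\log\|Q_N(x+iy)\|\,dx\le C\epsilon\,(1+A_0+N|y|).$$

Apply the sub-mean value inequality on discs of radius $h$. The supremum of $\log\|Q_N\|$ over the complex $h$-neighborhood of a window is at most $(\pi h^2)^{-1}$ times its integral over the concentric $5h\times4h$ rectangle. These rectangles overlap at most five times. So the average of the suprema over all windows is at most $C(1+A_0+D)$.

For three quarters of the windows, therefore, $\|Q_N\|\le A$ on this neighborhood, with $A$ independent of $N$. Cauchy's estimate gives $\|\partial_\omega Q_N\|\le AN$ on the window. Lemma 1 applies to at least half of all windows, and $J_N\ge c\epsilon^d$.

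The last statement follows because $V(y)$ is $O(y^{1+\beta})$, $O(y^4\log(1/y))$ and $O(y^4)$ in the three cases. ∎

### B. Emergence of other laws with the same spectrum

**Theorem 2.** *Let $\beta>-1$ and $\nu=2+\min(\beta,3)$. Let $S$ be even and continuous for $0<|q|\le\pi$, with $S\ge c|q|^\beta$ and $\bar S\le10^{-3}$. Suppose that, for large real $N$, the function $\Omega(N)$ is continuous and strictly decreasing, $N\Omega(N)$ is nondecreasing, and*

$$N^{-1/\nu}\le\Omega(N)\le N^{-\tau}\quad\text{for some }\tau>0 .$$

*Then there is a stationary ergodic sequence of masses in $[\frac12,\frac32]$, with mean 1 and spectrum exactly $S$, such that for either bath and either boundary condition*

$$\kappa_N=N^{1+o(1)}\,\Omega(N)^d\qquad\text{almost surely}.$$

The barriers will be spaced so that a chain of length $N$ contains those for frequencies above $\Omega(N)$. The other packets will be grouped in long, regularly placed runs, which reflect little at most frequencies below $\Omega(N)$.

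*Proof. Step 1: construction.* Fix $k\ge\max(3,\beta/2,2/\tau)$. Use the linear barriers if $\beta\le3$ and the quadratic ones if $\beta>3$. Taking $j_0$ large, define $N_j$ by $\Omega(N_j)=2^{-j}$. Then $N_j\ge2^{j\nu}$, which is at least the length of $B_j$.

Let $P_i=2^{i^2}$ for $i\ge0$. Assign $B_j$ to the smallest *level* $i=i(j)$ with $P_i\ge D_0j^2N_j$, where $D_0$ is a large constant. Then $P_{i(j)}=N_j^{1+o(1)}$. Assign $B_*$ to the level of $B_{j_0}$. By Lemma 5(c),

$$S_B:=\frac{F_*}{P_{i(j_0)}}+\sum_j\frac{F_j}{P_{i(j)}}\le\frac C{D_0}|q|^\beta .$$

For the linear family this follows by splitting the sum at $2^j=1/|q|$. For the quadratic family it follows from $2k\ge\beta$. The series converges uniformly away from 0.

For large $D_0$ we have $S_B\le S/2$, and we apply Lemma 6 to $R=S-S_B$. Assign the resulting packets $f_l$ to distinct large levels $i$, chosen so that $\ell_l\le\min(P_i^{\tau/2},c_lP_i)$. Use $n_l=\lceil8c_lP_i/\ell_l\rceil$ consecutive copies of $f_l$.

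The *zone* of level $i$ is the concatenation of everything assigned to that level, padded with unit masses to the next multiple of $P_{i-1}$. It may be empty. Write its length as $p_iP_i$. The packets $f_l$ contribute at most $9\sum c_l\le0.18$ to $\sum p_i$. The barriers and padding contribute arbitrarily little when $D_0$ and the levels used are large. So we can arrange $\sum p_i\le1/4$.

Choose a uniformly distributed 2-adic integer $\xi$. The *$i$-blocks* are the intervals of length $P_i$ that begin at sites $n$ with $n+\xi\equiv0\pmod{P_i}$. Write the level-$i$ zone at the end of every $i$-block, letting higher levels overwrite lower ones. All signs are independent, and sites in no zone have mass 1.

Almost surely each site lies in finitely many zones. A higher zone is a union of $i$-blocks, so a level-$i$ zone is either erased or left intact. It is intact with probability $\varpi_i=\prod_{i'>i}(1-p_{i'})\ge3/4$.

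Multiply the fluctuations of the level-$i$ barriers by $\lambda=\varpi_i^{-1/2}$. Multiply $f_l$ by the number $s_l$ defined by $s_l^2n_l\varpi_i/P_i=c_l/\ell_l$, which satisfies $s_l\le1/2$. All masses now lie in $[\frac12,\frac32]$.

Given $\xi$, the packets are independent and centered. Intact level-$i$ zones have density $\varpi_i/P_i$. The spectrum is therefore $S_B+\sum c_l|\hat f_l|^2/\ell_l=S$. Indexing each sign by the first site of its packet or cell exhibits the sequence as a factor of the product of the ergodic map $\xi\mapsto\xi+1$ and a Bernoulli shift. So it is stationary and ergodic.

Fix $0<\delta<\min(\tau,1-1/\nu)$ for the remaining steps.

*Step 2: upper bound.* Let $\epsilon=\Omega(N)N^\delta$. By the ergodic theorem, for almost every $\xi$ and all large $N$, at most $N/3$ sites of $[1,N]$ lie in zones. If a level-$i$ zone is erased, its whole $i$-block lies in a higher zone. So $[1,N]$ contains at least $2N/(3P_i)-2$ intact level-$i$ zones.

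If the $j$-th octave meets $[\epsilon,4]$, then $\Omega(N_j)\ge\Omega(N)N^\delta$. Monotonicity of $\Omega$ and $N\Omega$ gives $N_j\le N^{1-\delta}$. The chain thus contains at least $N^{\delta-o(1)}$ copies of $B_j$, with $j\le\log_2N$, and at least $cN$ copies of $B_*$. By (4.8) and Lemma 5,

$$\mathbb E[\mathcal T_N(\omega)\mid\xi]\le2\exp(-N^{\delta/2}),\qquad\epsilon\le\omega\le4 .$$

Markov's inequality and the Borel–Cantelli lemma give $\int_\epsilon^4\mathcal T_N\le N^{-3}$ for all large $N$, almost surely. By Lemma 2,

$$J_N\le C\,\Omega(N)^dN^{d\delta}.\tag{5.1}$$

*Step 3: the signs are negligible below the cutoff.* Now let $\epsilon=\Omega(N)N^{-\delta}$ and $\omega\in[\epsilon/2,\epsilon]$. Note that $N\epsilon\to\infty$.

The probability that $[1,P_i/i^2]$ meets a level-$i$ zone is at most $p_i+i^{-2}$, which is summable. So almost surely, for large $N$, the chain meets only levels $i\le i_N$, where $i_N$ is the largest $i$ with $P_i\le i^2N$. We have $i_N=O(\sqrt{\log N})$.

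A barrier at these levels has $2^{-j}\ge\Omega(i_N^2N)\ge\Omega(N)/i_N^2$. A packet $f_l$ at these levels has length at most $N^{\tau/2+o(1)}$. Hence the greatest packet length $\ell$ at these levels satisfies

$$\epsilon\ell\le N^{-\delta+o(1)}.\tag{5.2}$$

Change all signs to $+$, first those of cells and then those of packets. For a cell or packet of length at most $N^{(\tau+\delta)/2}$, Eq. (4.7) bounds the change of its matrix by $N^{-\tau(k+1)/2}=o(1/N)$. A longer packet belongs to a barrier with $j\ge c\log N$. Its matrix changes by at most $N^{-\delta k_j/2}=o(1/N)$. The sum of all changes in the chain is therefore $o(1)$.

*Step 4: the chain with positive signs is transparent at most frequencies.* Let $\mathcal W_i$ be the $P_i$-periodic sequence built from the levels up to $i$, with all signs $+$. Call a sequence *$\varrho$-transparent* at $\omega$ if the matrix $M$ of each of its intervals has $\log\|M\|\le\varrho$.

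Any $M\in SL_2(\mathbb R)$ preserves the quadratic form $x\mapsto\det(x,Mx)$. For $M=\mathsf R(\theta)$ this form is $-|x|^2\sin\theta$. Consequently

$$\|M-\mathsf R(\theta)\|\le\varrho\le\tfrac12|\sin\theta|\quad\Longrightarrow\quad\sup_n\log\|M^n\|\le C\varrho/|\sin\theta|.\tag{5.3}$$

Consider first a periodic sequence whose period has length $P\le1/\epsilon$ and consists of whole packets and unit masses. The partial sums $\Sigma_n$ of $b$ are bounded by $\ell$ and vanish at the ends of the period. By (3.1),

$$(I+\omega\Sigma_n\mathsf E)\,T(m_n)\,(I-\omega\Sigma_{n-1}\mathsf E)=(I+\omega\Sigma_n\mathsf E)\,T(1)\,(I-\omega\Sigma_n\mathsf E)=\mathsf R(\omega)+O(\omega^2\ell).$$

So the matrix of a period is $\mathsf R(\omega P)+O(\omega^2\ell P)$, and shorter products are within $O(\omega\ell)$ of rotations. By (5.3), the sequence is $C\epsilon\ell$-transparent.

Each zone consists of $O(\log N)$ stretches of such sequences. By (5.2), every zone, and every $\mathcal W_i$ with $P_i\le1/\epsilon$, is $\varrho_0$-transparent with $\varrho_0=N^{-\delta/2}$.

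Put $\varrho_i=\varrho_0(\log N)^{2i}$. For $i\le i_N$ this is $N^{-\delta/2+o(1)}$. We show by induction that $\mathcal W_i$ is $\varrho_i$-transparent after some frequencies are discarded.

Suppose this holds for $i-1$, and that $P_i>1/\epsilon$. A period of $\mathcal W_i$ is a stretch of $\mathcal W_{i-1}$ followed by a zone. At the retained frequencies, all its intervals have $\log\|M\|\le2\varrho_{i-1}$. The matrix of the period is thus within $C\varrho_{i-1}$ of $\mathsf R(\Theta_i)$, where $\Theta_i(\omega)$ is its turning angle. Discard the frequencies with $|\sin\Theta_i|<1/\log N$. At the others, (5.3) bounds $\log\|M\|$ for every interval of $\mathcal W_i$ by $(4+C\log N)\varrho_{i-1}\le\varrho_i$.

By (3.3), $\Theta_i$ is increasing and at most $CP_i\epsilon$, and $\Theta_i'\ge cP_i$ at the frequencies retained before this step. The newly discarded set therefore has measure at most

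$$C\,\frac{P_i\epsilon+1}{P_i\log N}\le\frac{C\epsilon}{\log N}.$$

Over all $i\le i_N$, the discarded measure is $O(\epsilon/\sqrt{\log N})$. Call the remaining set $\mathcal G$.

*Step 5: lower bound.* Up to signs, the chain is an interval of $\mathcal W_{i_N}$. Restore the signs using Step 3. Incomplete packets at the ends of an interval contribute factors $I+O(\epsilon\ell)$. We obtain $\max_{n\le N}\|Q_n\|\le2$ on $\mathcal G$ for large $N$.

Divide $[\epsilon/2,\epsilon]$ into windows of length $D/N$. All but a vanishing fraction have at least half their measure in $\mathcal G$. On each of these, $\theta_N$ increases by at least $cD$, by (3.3). Choose $D\ge1$ with $cD\ge2\pi$.

Moving from a point of $\mathcal G$ across its window changes each one-site matrix by $O(D/N)$. So $\max_n\|Q_n\|\le2e^{CD}$ throughout the window, and differentiating the product gives $\|\partial_\omega Q_N\|\le C(D)N$. Lemma 1 now yields

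$$J_N\ge c\,\Omega(N)^dN^{-d\delta}.\tag{5.4}$$

Letting $\delta\to0$ along a sequence in (5.1) and (5.4) proves the theorem. ∎

**Corollary.** *Let $S\asymp|q|^\beta$, $\beta>-1$, be even and continuous away from 0, with $\bar S\le10^{-3}$. Let $\alpha<1$. There is a mass sequence as in Sec. II, with spectrum $S$ and $\log\kappa_N/\log N\to\alpha$ in probability, if and only if (1.2) holds. In that case the sequence can be chosen ergodic and the convergence almost sure.*

*Proof.* Necessity is Theorem 1. For sufficiency, take $\Omega(N)=N^{-(1-\alpha)/d}$ in Theorem 2. ∎

The attainable exponents below 1 are, for example:

| Spectrum | Free ends | Fixed ends |
|---|---|---|
| $\beta=0$, including uncorrelated masses | $[1/2,1)$ | $[-1/2,1)$ |
| $\beta=1$, including $W\propto\sin(\mu/2)$ of Ref. [4] | $[2/3,1)$ | $[0,1)$ |
| $\beta\ge3$ | $[4/5,1)$ | $[2/5,1)$ |

Theorem 2 also gives laws that are not powers. Take a constant $S$ and $\Omega(N)=N^{-1/3-(\sin\log\log N)/10}$. The masses are uncorrelated, yet with fixed ends, almost surely,

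$$\kappa_N=N^{-\frac3{10}\sin\log\log N+o(1)}.$$

A single sample thus has $\liminf\kappa_N=0$ and $\limsup\kappa_N=\infty$.

## VI. Conclusion

A power-law mass spectrum fixes the smallest possible conductivity exponent of a harmonic chain, and allows every larger exponent below the ballistic one. Up to $\beta=3$, the smallest exponent is the one predicted in Refs. [3,4]. Beyond $\beta=3$ it is set by slow modulations of the amplitude of short-wavelength disorder. These modulations scatter long waves without contributing to the power spectrum at their own wave number. The results hold for both types of bath and any coupling strength.

The scope of Theorem 2 is limited in three ways. First, its ensembles are ergodic but contain a periodic hierarchy, so they do not contradict Eq. (1.1) for the filtered noise simulated in Ref. [4]. Second, it concerns almost every sample, and the disorder average may scale differently; Theorem 1 bounds both. Third, it covers neither the endpoint $\alpha=1$ nor spectra that vanish faster than every power. For the latter, including the exponential example of Ref. [4], Theorem 1 gives $\mathbb E\kappa_N\ge cN^{1-d/5}$, and we have not proved an upper bound.

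## References

[1] T. Verheggen, Commun. Math. Phys. **68**, 69 (1979).

[2] O. Ajanki and F. Huveneers, Commun. Math. Phys. **301**, 841 (2011).

[3] I. F. Herrera-González, F. M. Izrailev and L. Tessieri, EPL **110**, 64001 (2015).

[4] I. F. Herrera-González and J. A. Méndez-Bermúdez, Phys. Lett. A **384**, 126380 (2020).

[5] I. F. Herrera-González, arXiv:2601.09683.

[6] L. Tessieri, J. Phys. A **35**, 9585 (2002).

[7] C. Vanoni *et al.*, arXiv:2509.13502; S. Yuan, C. Vanoni and S. Torquato, arXiv:2610.02501.

[8] A. Sedrakyan, arXiv:2610.25153.

[9] M. Duerinckx and A. Gloria, arXiv:2304.14046.

[10] P. Deift and R. Killip, Commun. Math. Phys. **203**, 341 (1999).

[11] R. Bessonov and S. Denisov, Adv. Math. **359**, 106851 (2020).

[12] J. Eckhardt and A. Kostenko, arXiv:2311.01189.

[13] H. Furstenberg, Trans. Amer. Math. Soc. **108**, 377 (1963).

[14] I. Goldsheid, arXiv:2008.11050.

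[15] H. Zhao, F. Mintert, R. Moessner and J. Knolle, Phys. Rev. Lett. **126**, 040601 (2021).

[16] K. Jacobs and M. Keane, Z. Wahrsch. Verw. Gebiete **13**, 123 (1969).

[17] D. Roy and A. Dhar, Phys. Rev. E **78**, 051112 (2008).
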